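\documentclass[11pt,a4paper]{amsart}
\usepackage{amscd,amssymb}
\usepackage{hyperref}

\title[Tilting modules with a Grothendieck heart]{Tilting modules with a Grothendieck heart:\\ a short proof of Bazzoni's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ModR}{\mathrm{Mod}\textrm{-}R}
\newcommand{\limH}{\varinjlim\nolimits_{\clH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

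\begin{document}

\begin{abstract}
A theorem of Bazzoni says that an $n$-tilting module over an arbitrary ring is pure projective exactly when its $t$-structure has a Grothendieck heart. We give a short and elementary proof. One implication comes from applying a truncation functor to injective copresentations. The other is a direct check of Grothendieck's axiom AB5. The argument needs no model structures, localization theory or functor categories, and it does not use that tilting classes are of finite type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Every $n$-tilting module $T$ over a ring $R$ determines a $t$-structure, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, on the derived category $\D(R)$. Its heart $\clH$ is a cocomplete abelian category with projective generator $T$. When $T$ is finitely generated, $\clH$ is a module category. In general, direct limits in $\clH$ need not be exact.

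For $n=1$, Parra and Saor\'{\i}n \cite{PaS} showed that $\clH$ is a Grothendieck category precisely when the torsion free class attached to $T$ is closed under direct limits. Bazzoni, Herzog, P\v{r}\'{\i}hoda, \v{S}aroch and Trlifaj \cite{BHPST} identified this condition with the pure projectivity of $T$. Bazzoni \cite[Theorem 7.5]{Baz} then proved, for every $n$ and every ring, that the Grothendieck property of $\clH$ and the pure projectivity of $T$ are equivalent. Angeleri H\"ugel, Marks and Vit\'oria \cite[Section 3]{AMV} obtained an analogue for silting objects. It concerns purity in a compactly generated triangulated category, and their approach uses Brown representability and localizations of functor categories.

The proof in \cite{Baz} that a Grothendieck heart forces $T$ to be pure projective takes several steps. The objects of $\clH$ are described through model structures. The derived equivalence of \cite{BMT} and the Gabriel--Popescu Theorem then give a way to compute direct limits in $\clH$ by means of $\End(T)$-modules. Finally, a splitting is obtained from the definability of the tilting class, which rests on the finite type theorem of \cite{BH,BS}. The converse, for which \cite{Baz} credits Herzog, identifies $\clH$ with a Gabriel quotient of a functor category.

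Our purpose is to prove the full theorem without these tools. Truncation gives a left exact functor $\Psi\colon\ModR\to\clH$ which lifts $\Hom_R(T,-)$. By dimension shifting, $\Psi$ always preserves direct limits of injective modules. If direct limits in $\clH$ are exact, injective copresentations show that $\Psi$ preserves all direct limits, and pure projectivity follows at once. Conversely, a pure projective $T$ has enough endomorphisms with image inside a finitely generated submodule. Composing with them, one checks AB5 just as one would for a finitely generated projective generator.

Several ingredients are known. The functor $\Psi$ and the basic properties of $\clH$ are part of the tilting-cotilting correspondence of Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{PoS}. We claim no novelty for Lemma~\ref{L:limits} either: the behaviour of $\Psi$ on direct limits inside the tilting class was studied by Bazzoni and Positselski \cite[Section 12]{BP} (their Lemma 12.1 treats countable limits), and bar complexes are used in \cite[Section 4]{ALSV} to compare direct limits across a Happel--Reiten--Smal\o{} tilt. Proposition~\ref{P:necessary} splits the same map as \cite[Proposition 7.2]{Baz}, with $\Psi$ in place of the trace of $T$. Proposition~\ref{P:sufficient} is related to Roos' description of AB6 by subobjects of relative finite type \cite{Roo}. What we add is the direct route from these ideas to the theorem. Only the four general facts listed in Section~\ref{s:prelim} and basic homological algebra are used without proof.

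Section~\ref{s:heart} reproves the standard properties of the $t$-structure and of its heart, so that no result of \cite{Baz} is needed. A reader who knows them can start at Section~\ref{s:limits}, where we compare direct limits in $\ModR$ and in $\clH$. In Section~\ref{s:pure} we prove the two implications and combine them in Theorem~\ref{T:main}.

\section{Preliminaries}\label{s:prelim}

Throughout, $R$ is an associative unital ring and $\ModR$ is the category of right $R$-modules, viewed as a full subcategory of $\D(R)$ in degree zero. An unadorned $\Hom$ means $\Hom_{\D(R)}$. Direct limits are colimits over directed sets. For a module $T$, we write $\Add T$ for the class of summands of direct sums of copies of $T$, and
\[T^\perp=\{M\in\ModR\mid \Ext^k_R(T,M)=0\text{ for all }k\geq 1\}.\]

\begin{defn}\label{D:tilting}
A module $T$ is called \emph{$n$-tilting} when
\begin{enumerate}
\item[(T1)] its projective dimension is at most $n$;
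\item[(T2)] $T^{(I)}\in T^\perp$ for every set $I$;
\item[(T3)] there is an exact sequence $0\to R\to T_0\to\dots\to T_r\to 0$ with all $T_j$ in $\Add T$.
\end{enumerate}
\end{defn}

A \emph{$t$-structure} on $\D(R)$ is a pair $(\U,\V)$ of full subcategories, closed under isomorphisms, such that $\U[1]\subseteq\U$, $\V[-1]\subseteq\V$, $\Hom(\U,\V[-1])=0$, and every $X$ lies in a triangle $X'\to X\to Y\to X'[1]$ with $X'\in\U$ and $Y\in\V[-1]$. Its \emph{heart} is $\U\cap\V$.

\begin{fact}[{\cite[Section 1.3]{BBD}}]\label{F:BBD}
Let $(\U,\V)$ be a $t$-structure with heart $\clH$.
\begin{enumerate}
\item The category $\clH$ is abelian. A sequence $0\to X\to Y\to Z\to 0$ in $\clH$ is exact if and only if it extends to a triangle $X\to Y\to Z\to X[1]$.
\item The inclusion of $\U$ in $\D(R)$ has a right adjoint $\tau^{\leq 0}$, which maps $\V$ into $\clH$. The inclusion of $\V$ has a left adjoint $\tau^{\geq 0}$, which maps $\U$ into $\clH$.
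\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 3.1, Proposition 3.2]{AJS}}]\label{F:AJS}
For $E\in\D(R)$, let $\U_E$ be the smallest full subcategory containing $E$ and closed under coproducts, extensions and the shift $[1]$. Let $\V_E$ consist of the objects $Y$ with $\Hom(E,Y[k])=0$ for all $k<0$. Then $(\U_E,\V_E)$ is a $t$-structure.
\end{fact}

A \emph{Grothendieck category} is a cocomplete abelian category which has a generator and exact direct limits. The last condition, AB5, has the following classical form.

\begin{fact}[{\cite[Proposition V.1.1]{Ste}}]\label{F:AB5}
Direct limits in a cocomplete abelian category are exact if and only if
\[\Bigl(\sum_i X_i\Bigr)\cap Y=\sum_i(X_i\cap Y)\]
for every object $X$, every directed family $(X_i)$ of subobjects of $X$ and every subobject $Y$ of $X$.
\end{fact}

A module is \emph{pure projective} if it is projective relative to pure exact sequences. We use this notion only through Warfield's description.

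\begin{fact}[\cite{War}]\label{F:Warfield}
The pure projective modules are the direct summands of direct sums of finitely presented modules.
\end{fact}

\section{The \texorpdfstring{$t$}{t}-structure and its heart}\label{s:heart}

From here on $T$ is an $n$-tilting module. The results of this section are known; see \cite[Sections 3 and 4]{Baz} and \cite{PoS}.

\begin{nota}\label{N:UV}
We put
\begin{align*}
\U&=\{X\in\D(R)\mid \Hom(T,X[k])=0\text{ for all }k>0\},\\
\V&=\{X\in\D(R)\mid \Hom(T,X[k])=0\text{ for all }k<0\},
\end{align*}
and $\clH=\U\cap\V$.
\end{nota}

\begin{prop}\label{P:t-structure}
The following statements hold.
\begin{enumerate}
\item If $\Hom(T,X[k])=0$ for all $k\in\mathbb Z$, then $X=0$.
\item $\U$ is closed under coproducts in $\D(R)$.
\item $(\U,\V)$ is a $t$-structure.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Dimension shifting along (T3) shows that $H^k(X)=\Hom(R,X[k])$ vanishes whenever $\Hom(T,X[j])=0$ for all $j\geq k$. This gives (1). It also shows that the objects of $\U$, and hence their coproducts, have no cohomology in positive degrees.

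(2) For $X\in\U$, complete the canonical map $T^{(\Hom(T,X))}\to X$ to a triangle
\[X'\to T^{(\Hom(T,X))}\to X\to X'[1].\]
The canonical map becomes surjective under $\Hom(T,-)$, so $X'\in\U$ by (T2). Let $C$ be a coproduct of objects of $\U$. Taking the coproduct of the corresponding triangles and using (T2), we find another such coproduct $C'$ with $\Hom(T,C[k])\cong\Hom(T,C'[k+1])$ for all $k>0$. After $n$ steps we reach a group $\Hom(T,C''[k+n])$, where $C''$ has no cohomology in positive degrees. This group is zero by (T1).

(3) In the notation of Fact~\ref{F:AJS} we have $\V_T=\V$, and $\U_T\subseteq\U$ by (T2) and (2). For $X\in\U$, take a triangle $X'\to X\to Y\to X'[1]$ with $X'\in\U_T$ and $Y\in\V[-1]$. Then $Y\in\U\cap\V[-1]$, so $Y=0$ by (1). Hence $\U=\U_T$.
\end{proof}

The pair $(\U,\V)$ is the \emph{$t$-structure induced by $T$}. The next lemma contains all that we need to know about its heart.

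\begin{lem}\label{L:heart}
The heart $\clH$ has the following properties.
\begin{enumerate}
\item $T^\perp=\ModR\cap\clH$. This class is closed under direct sums, and these are also coproducts in $\clH$. A short exact sequence of modules with all terms in $T^\perp$ is exact in $\clH$.
\item $\clH$ is cocomplete and $T$ is a projective generator of $\clH$.
\item There is a left exact functor $\Psi\colon\ModR\to\clH$ which is the identity on $T^\perp$ and satisfies
\[\Hom_{\clH}(T,\Psi(M))\cong\Hom_R(T,M)\]
naturally in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Negative Ext groups between modules vanish, so $\ModR\subseteq\V$. Thus $\ModR\cap\clH=\ModR\cap\U=T^\perp$. A direct sum of modules is their coproduct in $\D(R)$, and a short exact sequence of modules extends to a triangle. The claims now follow from Proposition~\ref{P:t-structure}(2) and Fact~\ref{F:BBD}(1).

(2) The coproduct of a family $(X_i)$ in $\clH$ is $\tau^{\geq0}(\coprod_i X_i)$. We have $T\in\clH$ by (T2). The functor $\Hom_{\clH}(T,-)$ is exact, because $\Hom(T,X[1])=0$ for $X\in\clH$. It kills no nonzero object by Proposition~\ref{P:t-structure}(1), so it is faithful.

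(3) Choose $\tau^{\leq0}$ to be the identity on $\U$, and let $\Psi$ be its restriction to $\ModR\subseteq\V$. The displayed isomorphism is the adjunction. The functor $\Hom_{\clH}(T,-)$ reflects exactness by (2), and $\Hom_R(T,-)$ is left exact. Hence $\Psi$ is left exact.
\end{proof}

\section{Direct limits in the heart}\label{s:limits}

We write $\varinjlim$ for direct limits of modules and $\limH$ for direct limits in $\clH$. On the tilting class the two agree, with no assumption on $\clH$.

\begin{lem}\label{L:limits}
Let $(B_i;f_{ji})_{i\in I}$ be a direct system of modules in $T^\perp$. Then $B=\varinjlim B_i$ belongs to $T^\perp$, and the canonical morphism $\limH B_i\to B$ is an isomorphism.
\end{lem}

\begin{proof}
Consider the augmented bar complex
\[\dots\to C_2\to C_1\to C_0\to B\to 0,\qquad C_k=\bigoplus_{i_0\leq\dots\leq i_k}B_{i_0}.\]
Its differential is $\sum_r(-1)^rd_r$, where $d_r$ omits the index $i_r$, and $d_0$ also applies $f_{i_1i_0}$. This complex of modules is exact. Indeed, it is the direct limit over $j\in I$ of the analogous complexes for the sets $\{i\mid i\leq j\}$, augmented by $B_j$. Each of these is contractible: a homotopy is given in degree $k$ by appending the index $j$, with the sign $(-1)^{k+1}$.

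Put $Z_0=B$ and $Z_k=\Img(C_k\to C_{k-1})$ for $k\geq1$. We obtain exact sequences
\[(\ast)\qquad 0\to Z_{k+1}\to C_k\to Z_k\to 0\qquad(k\geq0),\]
and $C_k\in T^\perp$ by Lemma~\ref{L:heart}(1). For $m\geq1$, dimension shifting and (T1) give
\[\Ext^m_R(T,Z_k)\cong\Ext^{m+n}_R(T,Z_{k+n})=0.\]
So every $Z_k$ lies in $T^\perp$, and the sequences $(\ast)$ are exact in $\clH$ by Lemma~\ref{L:heart}(1). In particular, $B$ is the cokernel in $\clH$ of
\[C_1=\bigoplus_{i\leq j}B_i\longrightarrow\bigoplus_iB_i=C_0.\]
Both direct sums are coproducts in $\clH$, so this cokernel is $\limH B_i$.
\end{proof}

Injective modules belong to $T^\perp$. When direct limits in $\clH$ are exact, this lets us pass from $T^\perp$ to all modules.

\begin{prop}\label{P:Psi}
If $\clH$ is a Grothendieck category, then $\Psi$ preserves direct limits.
\end{prop}

\begin{proof}
Let $W$ be an injective cogenerator of $\ModR$. The embedding of a module $M$ in $E^0(M)=W^{\Hom_R(M,W)}$ is functorial in $M$. With $E^1(M)=E^0(E^0(M)/M)$ we get a functorial injective copresentation
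\[0\to M\to E^0(M)\to E^1(M).\]

Let $M=\varinjlim M_i$ and put $L^k=\varinjlim E^k(M_i)$ for $k=0,1$. The sequence of modules $0\to M\to L^0\to L^1$ is exact, and $L^k\in T^\perp$ by Lemma~\ref{L:limits}. Applying $\Psi$, we obtain a commutative diagram in $\clH$ with canonical vertical maps:
\[
\begin{CD}
0@>>>\limH\Psi(M_i)@>>>\limH E^0(M_i)@>>>\limH E^1(M_i)\\
@.@VVV@VVV@VVV\\
0@>>>\Psi(M)@>>>L^0@>>>L^1.
\end{CD}
\]
The rows are exact, since $\Psi$ is left exact and $\limH$ is exact. The middle and right vertical maps are isomorphisms by Lemma~\ref{L:limits}. Hence so is the left one.
\end{proof}

\section{Pure projectivity}\label{s:pure}

We first complete the proof that the condition on $T$ is necessary.

\begin{prop}\label{P:necessary}
If $\Psi$ preserves direct limits, then $T$ is pure projective.
\end{prop}

\begin{proof}
Let $T=\varinjlim F_i$ with each $F_i$ finitely presented, and let $\pi\colon\bigoplus_iF_i\to T$ be the canonical map. Since $\Psi(T)=\limH\Psi(F_i)$, the morphisms $\Psi(F_i)\to\Psi(T)$ are jointly epimorphic. Each of them factors through $\Psi(\pi)$, so $\Psi(\pi)$ is an epimorphism. As $T$ is projective in $\clH$, the map
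\[\Hom_R(T,\pi)\cong\Hom_{\clH}(T,\Psi(\pi))\]
is surjective. Thus $\pi$ splits, and Fact~\ref{F:Warfield} applies.
\end{proof}

The converse rests on an observation about modules which involves no tilting theory.

\begin{lem}\label{L:small}
Let $M$ be a direct summand of a direct sum $F=\bigoplus_{\lambda\in\Lambda}F_\lambda$ of finitely generated modules. There are endomorphisms $s_\lambda$ of $M$, for $\lambda\in\Lambda$, such that:
\begin{enumerate}
\item the image of each $s_\lambda$ lies in a finitely generated submodule of $M$;
\item the map $\sigma\colon M^{(\Lambda)}\to M$ with components $s_\lambda$ is a split epimorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Take $u\colon M\to F$ and $p\colon F\to M$ with $pu=1_M$, and let $p_\lambda\colon F_\lambda\to M$ be the restriction of $p$. The finitely generated module $up_\lambda(F_\lambda)$ is contained in a finite subsum of $F$. Let $e_\lambda\colon F\to F$ be the projection onto that subsum, and put $s_\lambda=pe_\lambda u$.

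The image of $s_\lambda$ lies in $pe_\lambda(F)$, which gives (1). Moreover, $s_\lambda p_\lambda=pup_\lambda=p_\lambda$. Hence the composite
\[M\xrightarrow{\ u\ }\bigoplus_\lambda F_\lambda\xrightarrow{\ \bigoplus p_\lambda\ }M^{(\Lambda)}\xrightarrow{\ \sigma\ }M\]
equals $pu=1_M$, which gives (2).
\end{proof}

\begin{prop}\label{P:sufficient}
If $T$ is a direct summand of a direct sum of finitely generated modules, then $\clH$ is a Grothendieck category.
\end{prop}

\begin{proof}
By Lemma~\ref{L:heart}(2), it remains to check the identity in Fact~\ref{F:AB5}. Let $(X_i)$ be a directed family of subobjects of $X\in\clH$ and let $Y\subseteq X$. Put
\[Z=\sum_iX_i,\qquad Z'=\sum_i(X_i\cap Y)\subseteq Z\cap Y.\]
Since $T$ is a generator, it is enough to show that every morphism $x\colon T\to Z\cap Y$ factors through $Z'$.

Choose epimorphisms $P_i\to X_i$ in $\clH$, where each $P_i$ is a direct sum of copies of $T$. The module $\bigoplus_iP_i$ is the coproduct of the $P_i$ in $\clH$, so we get an epimorphism $\bigoplus_iP_i\to Z$. By projectivity, $x$ lifts to a morphism $y\colon T\to\bigoplus_iP_i$. Note that $y$ is an ordinary homomorphism of $R$-modules.

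Take $s_\lambda$ and $\sigma$ as in Lemma~\ref{L:small} for $M=T$. By part (1) of that lemma, each $ys_\lambda$ factors through a finite subsum of $\bigoplus_iP_i$. The family $(X_i)$ is directed, so $xs_\lambda$ factors through $X_i\cap Y$ for some $i$, and hence through $Z'$. As $T^{(\Lambda)}$ is a coproduct in $\clH$, it follows that $x\sigma$ factors through $Z'$. Since $\sigma$ has a right inverse, so does $x$.
\end{proof}

We can now state Bazzoni's theorem, which is the equivalence of (1) and (3) below. The other two conditions are the intermediate steps of the proof.

\begin{thm}\label{T:main}
Let $R$ be any ring, let $T$ be an $n$-tilting $R$-module, and let $\clH$ and $\Psi$ be as in Section~\ref{s:heart}. The following are equivalent:
\begin{enumerate}
\item $\clH$ is a Grothendieck category;
\item $\Psi\colon\ModR\to\clH$ preserves direct limits;
\item $T$ is pure projective;
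\item $T$ is a direct summand of a direct sum of finitely generated modules.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is Proposition~\ref{P:Psi}, and (2) $\Rightarrow$ (3) is Proposition~\ref{P:necessary}. The implication (3) $\Rightarrow$ (4) follows from Fact~\ref{F:Warfield}, and (4) $\Rightarrow$ (1) is Proposition~\ref{P:sufficient}.
\end{proof}

\begin{thebibliography}{BHPST}

\bibitem[AJS]{AJS}
L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and M.~J.~Souto Salorio, \emph{Construction of $t$-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2523--2543.

\bibitem[ALSV]{ALSV}
L.~Angeleri H\"ugel, R.~Laking, J.~\v{S}\v{t}ov\'{\i}\v{c}ek and J.~Vit\'oria, \emph{Mutation and torsion pairs}, arXiv:2201.02147.

\bibitem[AMV]{AMV}
L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria, \emph{Torsion pairs in silting theory}, Pacific J. Math. \textbf{291} (2017), 257--278; arXiv:1611.08139.

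\bibitem[Baz]{Baz}
S.~Bazzoni, \emph{The $t$-structure induced by an $n$-tilting module}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6309--6340. Numbering as in arXiv:1604.00797.

\bibitem[BH]{BH}
S.~Bazzoni and D.~Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory \textbf{11} (2008), 43--61.

\bibitem[BHPST]{BHPST}
S.~Bazzoni, I.~Herzog, P.~P\v{r}\'{\i}hoda, J.~\v{S}aroch and J.~Trlifaj, \emph{Pure projective tilting modules}, Doc. Math. \textbf{25} (2020), 401--424; arXiv:1703.04745.

\bibitem[BMT]{BMT}
S.~Bazzoni, F.~Mantese and A.~Tonolo, \emph{Derived equivalence induced by infinitely generated $n$-tilting modules}, Proc. Amer. Math. Soc. \textbf{139} (2011), 4225--4234.

\bibitem[BP]{BP}
S.~Bazzoni and L.~Positselski, \emph{Covers and direct limits: a contramodule-based approach}, Math. Z. \textbf{299} (2021), 1--52. Numbering as in arXiv:1907.05537.

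\bibitem[BS]{BS}
S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{All tilting modules are of finite type}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3771--3781.

\bibitem[BBD]{BBD}
A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem[PaS]{PaS}
C.~E.~Parra and M.~Saor\'{\i}n, \emph{Direct limits in the heart of a $t$-structure: the case of a torsion pair}, J. Pure Appl. Algebra \textbf{219} (2015), 4117--4143; arXiv:1311.6166.

\bibitem[PoS]{PoS}
L.~Positselski and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The tilting-cotilting correspondence}, Int. Math. Res. Not. IMRN (2021), no.~1; arXiv:1710.02230.

\bibitem[Roo]{Roo}
J.-E.~Roos, \emph{Sur la condition AB6 et ses variantes dans les cat\'egories ab\'eliennes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{264} (1967), A991--A994.

\bibitem[Ste]{Ste}
B.~Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss. 217, Springer, 1975.

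\bibitem[War]{War}
R.~B.~Warfield, Jr., \emph{Purity and algebraic compactness for modules}, Pacific J. Math. \textbf{28} (1969), 699--719.

\end{thebibliography}

\end{document}
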